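\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\def\de{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Hn{\mathbb{H}^n}
\def\cH{\mathcal{H}}
\def\eps{\varepsilon}
\def\br{\mathbf{r}}
\def\bn{\mathbf{n}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}

\begin{document}

\title{Gauge balls and horizontal curvature in $\Hn$:\\ rigidity and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small The gauge spheres centred on the vertical axis of the Heisenberg group $\Hn$ have horizontal mean curvature proportional to the distance from that axis. We prove that this property characterizes them among smooth closed hypersurfaces if and only if $n=1$. For every $n\geq 2$ we construct infinitely many embedded real analytic counterexamples. We also show that uniqueness is restored if the characteristic direction is principal, a condition which is automatic in $\H^1$ and weaker than umbilicity in higher dimension.}

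\section{Introduction}

We write the points of the Heisenberg group $\Hn=\C^n\times\R$ as $(z,t)$, with $z=x+iy$. The product and the dilations are
$$
(z,t)\circ(z',t')=\big(z+z',\,t+t'+2\,{\rm Im}(\bar z\cdot z')\big),\qquad \delta_R(z,t)=(Rz,R^2t).
$$
The gauge (or Kor\'anyi) balls with centre on the vertical axis $L_v=\{z=0\}$ are the sets
$$
B_R(0,t_0)=\{(z,t)\,:\,|z|^4+(t-t_0)^2<R^4\}.
$$
They are superlevel sets of Folland's fundamental solution of the subLaplacian \cite{Fo}, and in symmetric classes of domains they are characterized by overdetermined problems \cite{GV,MT}. Their boundaries do not have constant horizontal mean curvature. That property belongs to the Pansu spheres, for which we refer to the Alexandrov-type theorems in \cite{RiRo,CCHY18} and to the recent preprint \cite{CKL} on stable hypersurfaces. If $H_M$ denotes the horizontal mean curvature and $S_M$ the characteristic set of a hypersurface $M$, the gauge sphere $M=\de B_R(0,t_0)$ satisfies instead
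\begin{equation}\label{eq}
H_M=c|z|\qquad\mbox{in }M\smallsetminus S_M,
\end{equation}
where $c$ and $R$ are related by
\begin{equation}\label{radius}
cR^2=\frac{2n+1}{2n-1}.
\end{equation}

Throughout the paper a \emph{closed hypersurface} is embedded, compact, connected, without boundary, and at least of class $C^2$. Guidi, Martino and Tralli \cite[Theorems 1.1 and 1.2]{GMT} considered closed hypersurfaces which are $C^\infty$ outside $S_M$ and satisfy \eqref{eq} with $c\neq0$. They proved that $c>0$ and $M=\de B_R(0,t_0)$ in each of the following cases:
\begin{itemize}
\item $n=1$ and $S_M\subseteq L_v$;
\item $n\geq2$ and $M$ is umbilic.
\end{itemize}
This covers the cylindrically symmetric hypersurfaces. Garofalo and Vassilev \cite{GV} treated partially symmetric domains in groups of Heisenberg type, and they recorded as an open question whether \eqref{eq} alone characterizes the gauge balls in such groups.

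\vskip 0.3cm

In this paper we answer that question for smooth hypersurfaces in all the Heisenberg groups. In $\H^1$ the assumption on the characteristic set can be dropped.

\begin{theorem}\label{main1}
Let $M\subset\H^1$ be a closed surface satisfying \eqref{eq} with $c\neq0$. Assume at least one of the following:
\begin{itemize}
\item[(i)] $M$ is of class $C^3$;
\item[(ii)] $M$ is not a torus;
\item[(iii)] $S_M$ contains no regular $C^1$ arc.
\end{itemize}
Then $c>0$ and $M=\de B_R(0,t_0)$ for some $t_0\in\R$, with $R$ given by \eqref{radius}.
\end{theorem}

An arc in $S_M$ is horizontal, so it cannot lie in $L_v$. Hence (iii) already contains the result of \cite{GMT}. We do not decide whether there are tori with curves of characteristic points which solve \eqref{eq} and are $C^2$ but not $C^3$. For constant curvature, such curves are handled in \cite{RiRo} under a stationarity assumption, which we do not make.

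In higher dimension, let $\eta$ be the characteristic direction of $M$ and $A_M$ the horizontal shape operator (see Section \ref{sec2}). Umbilicity consists of two requirements: $\eta$ is an eigenvector of $A_M$, and $A_M$ is a multiple of the identity on the orthogonal complement of $\eta$. We show that the second one is superfluous.

\begin{theorem}\label{main2}
Let $n\geq2$, and let $M\subset\Hn$ be a closed hypersurface, $C^\infty$ outside $S_M$, satisfying \eqref{eq} with $c\neq0$. If $\eta$ is an eigenvector of $A_M$ at every non-characteristic point, then $c>0$ and $M=\de B_R(0,t_0)$ for some $t_0\in\R$, with $R$ given by \eqref{radius}.
\end{theorem}

The first requirement, which is empty when $n=1$, cannot be removed.

\begin{theorem}\label{main3}
For every $n\geq2$ and $c>0$ there is a sequence of closed real analytic hypersurfaces $M_m\subset\Hn$, diffeomorphic to $\mathbb{T}^n\times\mathbb{S}^n$ and without characteristic points, which satisfy \eqref{eq}. They are invariant under the rotations $(z,t)\mapsto(e^{i\theta}z,t)$, and $\min_{M_m}|z|\to\infty$.
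\end{theorem}

\begin{corollary}
The gauge spheres centred on $L_v$ are the only smooth closed hypersurfaces of $\Hn$ satisfying \eqref{eq} for some $c\neq0$ if and only if $n=1$.
\end{corollary}

The proof of Theorem \ref{main1} uses the description of the characteristic set by Cheng, Hwang, Malchiodi and Yang \cite{CHMY}, the first integral found in \cite{GMT}, and Jacobi fields along characteristic curves in the spirit of \cite{RiRo}. The hypothesis of Theorem \ref{main2} is the analogue of the Hopf condition for real hypersurfaces in complex space forms \cite{NR}. We use it to prove umbilicity, and then we apply \cite{GMT}. The hypersurfaces in Theorem \ref{main3} come from bending a Delaunay unduloid of $\R^{n+2}$ along a circle in the quotient of $\Hn$ by an $(n-1)$-dimensional torus. The use of Delaunay pieces subject to balancing conditions goes back to Kapouleas \cite{K}. The closest construction we know is that of Caldiroli and Musso \cite{CM}, who obtained tori of prescribed mean curvature in $\R^3$ from unduloids with small necks. In our case the necks do not degenerate: the balancing condition selects an unduloid strictly between the cylinder and the chain of spheres.

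Section \ref{sec2} fixes the notation and collects two facts about characteristic points. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec3}, and Theorem \ref{main3} in Section \ref{sec4}.

\section{Definitions and preliminaries}\label{sec2}

We use the left-invariant metric $\la\cdot,\cdot\ra$ for which
$$
X_j=\de_{x_j}-2y_j\de_t,\qquad Y_j=\de_{y_j}+2x_j\de_t,\qquad T=\de_t
$$
are orthonormal. The horizontal space $\cH$ is identified with $\C^n$, with its real scalar product, by sending $X_j$ to $e_j$ and $Y_j$ to $ie_j$. Horizontal vector fields thus become $\C^n$-valued functions, and we differentiate them componentwise. For $V=V^H+V^TT$ and $W=W^H+W^TT$ we have
\begin{gather}
V(z)=V^H,\qquad V(t)=V^T+2\la iz,V^H\ra,\label{coord}\\
[V,W]=V(W^H)-W(V^H)+\big(V(W^T)-W(V^T)+4\la iV^H,W^H\ra\big)T.\label{bracket}
\end{gather}

Let $M$ be a $C^2$ hypersurface with unit normal $N$, taken outward if $M$ is closed unless otherwise stated. Its characteristic set is $S_M=\{N^H=0\}$. In $M\smallsetminus S_M$ we put
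$$
\nu=\frac{N^H}{|N^H|},\qquad \eta=-i\nu,\qquad \alpha=\frac{2N^T}{|N^H|},\qquad \cH^0=\{\nu,\eta\}^\perp\subset\C^n.
$$
Then $\cH\cap TM=\R\eta\oplus\cH^0$, and $TM$ is spanned by this space and by $T-\frac\alpha2\nu$. The following definitions are those of \cite{GMT}.

\begin{definition}
The horizontal shape operator is the symmetric endomorphism of $\cH\cap TM$ given by
$$
A_M(Z)=Z(\nu)-\alpha\big(iZ-\la\eta,Z\ra\nu\big).
$$
The horizontal mean curvature is $H_M=\frac{1}{2n-1}\tr A_M$. For $n\geq2$, $M$ is umbilic if $A_M(\eta)=l\eta$ and $A_M|_{\cH^0}=k\,{\rm Id}$ in $M\smallsetminus S_M$, for some functions $l,k$.
\end{definition}

Equivalently, $(2n-1)H_M=\dv_H(\nabla_Hf/|\nabla_Hf|)$ for any defining function $f$ which increases in the direction of $N$. The dilation $\delta_R$ turns a solution of \eqref{eq} into a solution with constant $c/R^2$.

Near a characteristic point $M$ is a graph $t=u(z)$, and there we set
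$$
F=2iz-\nabla u=N^H/N^T.
$$
The characteristic points are the zeros of $F$. The matrix $DF=2i-D^2u$ never vanishes, because its skew part is $2i$. Outside $S_M$ we have
\begin{equation}\label{graph}
\pm(2n-1)|F|^3H_M=|F|^2\tr DF-\la DF\,F,F\ra,
\end{equation}
where $\pm$ is the sign of $N^T$, which is locally constant. The first lemma explains why the Pansu spheres are not $C^3$ at their poles.

\begin{lemma}\label{C3}
Suppose that $M\subset\Hn$ is of class $C^3$ near $p=(z_0,t_0)\in S_M$, and that $H_M$ has a finite limit $H_0$ at $p$. Then $H_0=0$.
\end{lemma}
\begin{proof}
Pick $e\in\C^n$ with $F_1=DF(z_0)e\neq0$. Along the line $z=z_0+se$ we have $F=sF_1+s^2F_2+o(s^2)$ and $DF=DF(z_0)+sD_1+o(s)$. So \eqref{graph} takes the form
$$
\pm(2n-1)H_0|F_1|^3\,|s|^3=g_2s^2+g_3s^3+o(|s|^3)
$$
for small $s$ of both signs. This forces $g_2=0$, and then $g_3=H_0=0$.
\end{proof}

The second lemma is taken from \cite[Section 3]{CHMY}.

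\begin{lemma}\label{sing}
Let $M\subset\H^1$ be a $C^2$ surface with $H_M$ bounded, and let $p=(z_0,t_0)\in S_M$.
\begin{itemize}
\item[(a)] If $\det DF(z_0)=0$, then near $p$ the set $S_M$ is a regular $C^1$ curve through $p$, and the line field $\R\eta$ extends continuously across it.
\item[(b)] If $\det DF(z_0)\neq0$, then $p$ is isolated in $S_M$, and $\eta=\pm\frac{z-z_0}{|z-z_0|}+o(1)$ as $z\to z_0$, with the sign of $N^T$.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite[Theorem 3.3]{CHMY}, the following are equivalent: $p$ is not isolated in $S_M$; $\det DF(z_0)=0$; near $p$ the set $S_M$ is exactly a $C^1$ curve through $p$. We recall how the statements on $\eta$ follow.

In case (a), at the points of the curve $DF$ has rank one and its kernel is tangent to the curve. If $z^*$ is a point of the curve nearest to $z$, then $F(z)=DF(z^*)(z-z^*)+o(|z-z^*|)$. Hence the range of $DF$ is a continuous extension of $\R F=\R\nu$.

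In case (b), \eqref{graph} gives $|\la D^2u\,\eta,\eta\ra|=|F||H_M|\to0$ as $z\to z_0$. Since $DF(z_0)$ is invertible, every direction is a limit of directions of $\eta$. Thus $D^2u(z_0)=0$ and $F=2i(z-z_0)+o(|z-z_0|)$.
\end{proof}

\section{Rigidity results}\label{sec3}

\subsection{The case of $\H^1$}

Let $M\subset\H^1$ be a closed surface satisfying \eqref{eq} with $c\neq0$. After a dilation, and possibly reversing $N$, we may assume $c=3$. Since $\eta(\nu)=H_M\eta$, the integral curves of $\eta$ solve
\begin{equation}\label{ode}
z''=-3i|z|z',\qquad t'=2\la iz,z'\ra,
\end{equation}
with $|z'|=1$. For $p\in\H^1$ and $|e|=1$, let $\gamma_{p,e}$ be the solution with $\gamma_{p,e}(0)=p$ and $z'(0)=e$. It is unique and defined for all times. It depends continuously on the data, and smoothly as long as $z\neq0$.

Along a solution put $r=|z|$, $a=\la z,iz'\ra$ and $b=\la z,z'\ra$. Then $r^2=a^2+b^2$ and
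\begin{equation}\label{ab}
a'=3rb,\qquad b'=1-3ra,\qquad (r^2)'=2b,\qquad t'=-2a.
\end{equation}
Hence $E=r^3-a$ is constant; this is the function $\varphi_h$ of \cite{GMT}. Where $r>0$ we write $a=r\cos\theta$ and $b=r\sin\theta$, and we find
\begin{equation}\label{theta}
\theta'=-\frac{3r^2-\cos\theta}{r},\qquad \Big(t-\frac23\sin\theta\Big)'=-\frac{2\cos^2\theta}{3r}.
\end{equation}
Apart from the monotonicity of $\Delta$, the next lemma is contained in the computations of \cite[Section 3.1]{GMT}.

\begin{lemma}\label{curves}
The unit speed solutions of \eqref{ode} have the following properties.
\begin{itemize}
\item[(a)] If $E>0$, then $r>0$ and $\theta'<0$, and $\theta$ decreases by $2\pi$ in a time $P(E)$ which is a period of $(a,b)$. The minimum of $r$ is attained exactly when $\cos\theta=-1$. Over a period $t$ decreases by an amount $\Delta(E)>0$, and $\Delta$ is a strictly decreasing function of $E$.
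\item[(b)] On every solution $t$ is unbounded as $s\to+\infty$.
\item[(c)] There is $\ell_0>0$ such that, if $p=(0,t_0)$, the arcs $\gamma_{p,e}([0,\ell_0])$ with $|e|=1$ are rotations of one another. They sweep out $\de B_1(0,t_0-1)$, and they meet $L_v$ only at their endpoints.
\end{itemize}
\end{lemma}
\begin{proof}
If $E>0$, then $r$ is the unique positive root $r_E(\theta)$ of $r^2-E/r=\cos\theta$. It is strictly increasing in $E$ and in $\cos\theta$, and $3r^2-\cos\theta=2r^2+E/r>0$. By \eqref{theta},
$$
\Delta(E)=\frac23\int_0^{2\pi}\frac{\cos^2\theta}{3r_E(\theta)^2-\cos\theta}\,d\theta.
$$
This proves (a), and also (b) for $E>0$. If $E<0$, then $t'=2E-2r^3\leq2E$. If $E=0$ and $t$ were bounded, then $\int_0^\infty r^3ds<\infty$. Since $r$ is Lipschitz, we would get $r\to0$ and $b'\to1$, against $|b|\leq r$.

In (c) we have $E=0$. While $r>0$ this gives $\cos\theta=r^2$, $\theta'=-2\sqrt{\cos\theta}$ and $(t-\sin\theta)'=0$. As $s\to0^+$ we have $\sin\theta=r'\to1$. So $\theta$ runs from $\frac\pi2$ to $-\frac\pi2$ in a finite time $\ell_0$, and $(r^2,t-t_0+1)=(\cos\theta,\sin\theta)$.
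\end{proof}

The main point is that an isolated characteristic point cannot lie off the axis, even when $M$ is only $C^2$.

\begin{lemma}\label{isolated}
If $S_M$ has an isolated point, then $M$ is a gauge sphere of radius $1$ centred on $L_v$.
\end{lemma}
\begin{proof}
Let $p=(z_0,t_0)$ be such a point. The map $(z,t)\mapsto(\bar z,-t)$ preserves \eqref{eq} and reverses $T$, so we may assume $N^T(p)>0$. The proof has four steps.

\noindent{\it Step I. The curves issuing from $p$.} By Lemma \ref{sing}(b), if $\delta$ is small then $\eta(|z-z_0|)\geq\frac12$ in the part of $M$ near $p$ where $0<|z-z_0|\leq\delta$. Follow backwards the integral curve through a point of the circle $|z-z_0|=\delta$. It reaches $p$ in a time between $\delta$ and $2\delta$, which depends continuously on the point. It is therefore an arc of some $\gamma_{p,e}$, where $e$ also depends continuously on the point. By \eqref{ode}, $e$ differs from the value of $\eta$ at that point by $O(\delta)$. So this map from the circle to $\{|e|=1\}$ has degree one, and it is onto.

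Thus, for every unit $e$, the curve $\gamma_{p,e}$ is an integral curve of $\eta$ on a maximal interval $(0,\ell(e))$, with $\ell(e)\geq\delta$. The function $\ell$ is lower semicontinuous, as is the existence time of any flow. By Lemma \ref{curves}(b) it is finite, and $\gamma_{p,e}(\ell(e))\in S_M$.

\noindent{\it Step II. The case $z_0=0$.} Suppose that $\ell_*=\min\ell<\ell_0$. By Lemma \ref{curves}(c), $M$ contains the closed cap of $\de B_1(0,t_0-1)$ swept out up to the time $\ell_*$. The two surfaces have the same tangent planes along the boundary of the cap, and one point of this boundary is in $S_M$. This is impossible, since the only characteristic points of the gauge sphere are its poles. Hence $M$ contains $\de B_1(0,t_0-1)$, and it coincides with it by connectedness.

\noindent{\it Step III. If $r_0=|z_0|>0$, one of the curves ends at an isolated point of $S_M$.} Put $e_\epsilon=e^{-i\epsilon}iz_0/r_0$ and $\gamma_\epsilon=\gamma_{p,e_\epsilon}$. For small $|\epsilon|$ this curve has
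$$
\theta(0)=\pi-\epsilon,\qquad E_\epsilon=r_0^3+r_0\cos\epsilon>0.
$$
Let $P_0=P(E_0)$ and $\kappa=1+3r_0^2$. Along $\gamma_0$ we have $r>r_0$ in $(0,P_0)$, while at $s=P_0$ we have $r=r_0$, $b=0$ and $b'=\kappa$.

The system \eqref{ode} is invariant under rotations, vertical translations and shifts of $s$. So the field $(iz,2r_0^2)-r_0\gamma_0'$, written in the coordinates $(z,t)$, solves the linearized system along $\gamma_0$. It vanishes at $s=0$, where the derivative of its $z$-component is $\kappa ie_0$. It is therefore equal to $-\kappa\,\de_\epsilon\gamma_\epsilon|_{\epsilon=0}$.

It follows that $(iz,2r_0^2)$ is tangent to $M$ for $0<s<\ell(e_0)$. By \eqref{coord} this vector has horizontal part $iz$ and $T$-component $-2(r^2-r_0^2)$. Since $\la iz,\nu\ra=b$, we obtain
\begin{equation}\label{jacobi}
b\,|N^H|=2(r^2-r_0^2)\,N^T\qquad\mbox{along }\gamma_0,\mbox{ for }0<s\leq\ell(e_0).
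\end{equation}
At $s=\ell(e_0)$ we have $N^H=0$, and so $r=r_0$. Hence $\ell(e_0)\geq P_0$. As $s\uparrow P_0$ we have $b\sim\kappa(s-P_0)$ and $r^2-r_0^2\sim\kappa(s-P_0)^2$, and \eqref{jacobi} gives
$$
|N^H|/N^T\sim2(s-P_0).
$$
Thus $q=\gamma_0(P_0)$ is characteristic and $N^T(q)<0$. Write $M$ as a graph near $q$, and let $e=z'(P_0)$. Then $F(z(s))=2(s-P_0)ie+o(|s-P_0|)$. This means that $DF\,e=2ie$ at $q$, that is, $D^2u\,e=0$. So $\det DF=4+\det D^2u=4$ at $q$, and $q$ is isolated in $S_M$.

\noindent{\it Step IV. The case $r_0>0$ is impossible.} By Lemma \ref{sing}(b), near $q$ we have $\eta(|z-z(q)|)\leq-\frac12$. So for small $\epsilon>0$ the curve $\gamma_\epsilon$ also ends at $q$, at a time $\ell_\epsilon=\ell(e_\epsilon)$ which tends to $P_0$ as $\epsilon\to0$.

At that time $r=r_0$, so the conservation of $E$ gives $\cos\theta=-\cos\epsilon$. Since $\theta(\ell_\epsilon)$ is close to $-\pi$, it equals $-\pi+\epsilon$ or $-\pi-\epsilon$. A full period is completed at $\theta=-\pi-\epsilon$. Therefore $\ell_\epsilon\leq P(E_\epsilon)$, and $t'=-2r\cos\theta>0$ between these two times. Using $E_\epsilon<E_0$ and Lemma \ref{curves}(a), we get
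$$
t(q)=t(\gamma_\epsilon(\ell_\epsilon))\leq t_0-\Delta(E_\epsilon)<t_0-\Delta(E_0)=t(q),
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $S_M$ were empty, the integral curves of $\eta$ would be defined for all times, against Lemma \ref{curves}(b). Suppose that $S_M$ has no isolated point. By Lemma \ref{sing}(a) it contains an arc, and $M$ carries a continuous line field, so that $M$ is a torus (compare \cite[Theorem E]{CHMY}). This excludes (ii) and (iii). It also excludes (i), because in that case Lemma \ref{C3} and \eqref{eq} give $S_M\subseteq L_v$, and $L_v$ contains no horizontal arc.

Hence Lemma \ref{isolated} applies. Undoing the dilation, $M$ is a gauge sphere centred on $L_v$. Its curvature with respect to the outward normal gives $c>0$ and \eqref{radius}.
\end{proof}

\subsection{The case of $\Hn$, $n\geq2$}

Let $M$ be as in Theorem \ref{main2}. We work in $M\smallsetminus S_M$. A prime denotes the derivative along $\eta$, and $Z,Z_1,Z_2$ denote sections of $\cH^0$.

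By assumption $A_M(\eta)=l\eta$, so $A_M$ restricts to a symmetric endomorphism $A$ of $\cH^0$. Put $B=A+\alpha i$ and $k=\frac{1}{2n-2}\tr A$. The definition of $A_M$ gives
\begin{equation}\label{frame}
\nu'=l\eta=-il\nu,\qquad \eta'=-l\nu,\qquad Z(\nu)=BZ,\qquad Z(\eta)=-iBZ.
\end{equation}
In particular $\cH^0$ is a fixed complex subspace of $\C^n$ along each integral curve of $\eta$. We decompose
$$
z=a\nu+b\eta+w,\qquad w\in\cH^0,\qquad r=|z|.
$$
From \eqref{frame} and \eqref{coord} we get
\begin{equation}\label{abw}
\begin{gathered}
w'=0,\qquad a'=lb,\qquad b'=1-la,\qquad t'=-2a,\\
Z(a)=\la w,BZ\ra,\qquad Z(b)=-\la w,iBZ\ra.
\end{gathered}
\end{equation}
Our goal is to prove that $w\equiv0$. We begin with some Codazzi-type identities, which do not use \eqref{eq}. In the umbilic case, (b) is part of \cite[Proposition 4.2]{CCHY18}.

\begin{lemma}\label{codazzi}
The following statements hold.
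\begin{itemize}
\item[(a)] Every vector of $\cH^0$ extends to a local section $Z$ of $\cH^0$ with $[\eta,Z]=0$. Such a section satisfies $Z'=-iBZ$ and $(BZ)'=-ilBZ$.
\item[(b)] $Z(l)=Z(l')=0$ for every $Z$, and $k'=(l-2k)\alpha$.
\item[(c)] Where $l'\neq0$, we have $iA+Ai=2ki$ and $Z(\alpha)=(iZ)(k)$ for every $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{bracket} the tangent field $[\eta,Z]$ is horizontal. Its $\eta$-component is $\la Z',\eta\ra=-\la Z,\eta'\ra=0$. So $[\eta,Z]\in\cH^0$, and the flow of $\eta$ preserves $\cH^0$. This gives the extension in (a). If $[\eta,Z]=0$, then $Z'=Z(\eta)=-iBZ$ and
$$
(BZ)'=Z(\nu')=Z(l)\eta-ilBZ.
$$
The left-hand side lies in $\cH^0$, so $Z(l)=0$ and $(BZ)'=-ilBZ$. Also $Z(l')=(Z(l))'=0$. Moreover $B'=-ilB+BiB$. Since $\tr(iB)=-(2n-2)\alpha$ and $\tr(BiB)=-2\alpha\tr A$, taking the trace gives $k'=(l-2k)\alpha$.

To prove (c), let $\xi=T-\frac\alpha2\nu$. By \eqref{bracket} and \eqref{frame},
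$$
[Z_1,Z_2]\equiv4\la iZ_1,Z_2\ra\,\xi+\la(iA+Ai)Z_1,Z_2\ra\,\eta\pmod{\cH^0}.
$$
This field annihilates $l$, so $4\xi(l)\,i+l'(iA+Ai)=0$. Multiplying by $i$ and taking the trace we get $\xi(l)=-\frac k2l'$. Consequently $l'(iA+Ai-2ki)=0$, and the tangent field
$$
\Xi=T+\tfrac12(k\eta-\alpha\nu)
$$
annihilates $l$. The same is then true of $[Z,\Xi]$, which is horizontal by \eqref{bracket}. Being tangent, $[Z,\Xi]$ has zero $\nu$-component, and this reads $\la Z,\Xi(\nu)\ra=\frac12Z(\alpha)$. Its $\eta$-component is therefore
$$
\tfrac12Z(k)+\la Z,\Xi(\eta)\ra=\tfrac12Z(k)+\la iZ,\Xi(\nu)\ra=\tfrac12\big(Z(k)+(iZ)(\alpha)\big).
$$
This component must vanish where $l'\neq0$. Replacing $Z$ by $iZ$ completes the proof.
\end{proof}

We now use \eqref{eq}, in the form
\begin{equation}\label{keq}
k=c_0r-\frac{l}{2n-2},\qquad c_0=\frac{2n-1}{2n-2}\,c\neq0.
\end{equation}
Let $U$ be the open subset of $M\smallsetminus S_M$ where $w\neq0$.

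\begin{lemma}\label{lconst}
We have $l'=0$ in $U$.
\end{lemma}
\begin{proof}
Suppose that $l'\neq0$ in a non-empty open subset of $U$, and work there. The linear forms
$$
P=\la w,Z\ra,\qquad Q=\la w,iZ\ra
$$
in the variable $Z\in\cH^0$ are independent at each point. By \eqref{keq} and Lemma \ref{codazzi},
$$
Z(r)=\frac Pr,\qquad Z(k)=\frac{c_0P}{r},\qquad Z(\alpha)=\frac{c_0Q}{r}.
$$
Differentiating \eqref{keq} along $\eta$ gives $(l-2k)\alpha=c_0b/r-l'/(2n-2)$. We apply $Z$ to this identity. With $\beta=b/r^2$, the result is
\begin{equation}\label{Zb}
Z(b)=(\beta-2\alpha)P+(l-2k)Q.
\end{equation}
By Lemma \ref{codazzi}(c) we have $iBi=B-2k-2\alpha i$. So \eqref{abw} gives $(iZ)(b)=2kP+2\alpha Q-Z(a)$. Comparing with \eqref{Zb} written for $iZ$, we find
\begin{equation}\label{Za}
Z(a)=lP+hQ,\qquad\mbox{where }h=4\alpha-\beta.
\end{equation}
Now take $Z$ with $[\eta,Z]=0$. Then $P'=Z(b)$, $Q'=Z(a)$ and $(Z(a))'=Z(lb)=lZ(b)$. The derivative of \eqref{Za} along $\eta$ thus reduces to
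$$
(l'+lh)P+(h'+h^2)Q=0.
$$
Hence $l'=-lh$. In particular $l\neq0$ and $h=-l'/l$, so $Z(h)=0$. By \eqref{Zb},
$$
0=r^2Z(h)=4c_0rQ-Z(b)+2\beta P=(\beta+2\alpha)P+(4c_0r-l+2k)Q.
$$
Therefore $l-2k=4c_0r$. Applying $Z$ once more we obtain $-2c_0P=4c_0P$, which is impossible.
\end{proof}

\begin{lemma}\label{wzero}
The set $U$ is empty.
\end{lemma}
\begin{proof}
Consider a short arc of an integral curve of $\eta$ in $U$. On it $l$ is constant. Let $\chi(s)=\int_0^se^{-il\sigma}d\sigma$. By \eqref{frame} and Lemma \ref{codazzi}(a), for every $Z$ commuting with $\eta$,
$$
z(s)=z(0)+\chi(s)\eta(0),\qquad Z(s)=Z(0)-i\chi(s)(BZ)(0).
$$
Choose two such fields so that $f=\la iZ_1,Z_2\ra$ satisfies $f(0)=1$. Both $f$ and $r^2$ are real linear combinations of $1$, ${\rm Re}\,\chi$, ${\rm Im}\,\chi$ and $|\chi|^2$. So they are trigonometric polynomials in $ls$, or polynomials in $s$ if $l=0$.

We have $f'=\la BZ_1,Z_2\ra-\la Z_1,BZ_2\ra=2\alpha f$. Together with $k'=(l-2k)\alpha$, this shows that $(l-2k)f$ is constant. By \eqref{keq} there are constants $c_1,c_2$ such that $rf=c_1f+c_2$, and so $r^2f^2=(c_1f+c_2)^2$. Comparing degrees, we see that $r^2$ is constant on the arc.

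Thus $b=0$ throughout $U$, and \eqref{abw} gives $la=1$. It follows that $Z(a)=Z(b)=0$, which by \eqref{abw} means that $w$ and $iw$ are orthogonal to the range of $B$. Hence
$$
2\alpha|w|^2=\la Bw,iw\ra-\la w,B(iw)\ra=0,
$$
and $|N^H|=1$ in $U$. An integral curve starting in $U$ therefore stays in a set of the form $\{|N^H|=1,\ |w|={\rm const}>0\}$, which is a compact subset of $U$. So it is defined for all times. Along it $t'=-2/l$ is a non-zero constant, and this contradicts the compactness of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{wzero}, $z=(a-ib)\nu$ in $M\smallsetminus S_M$. Differentiating along $Z$ and projecting onto $\cH^0$ we get $Z=(a-ib)BZ$. Hence $r>0$ and $B=(a+ib)/r^2$. Taking symmetric parts, $A=(a/r^2)\,{\rm Id}$. So $M$ is umbilic, and the conclusion follows from \cite[Theorem 1.2]{GMT}, recalled in the Introduction.
\end{proof}

\section{Counterexamples in higher dimension}\label{sec4}

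In this section $n\geq2$. We first reduce \eqref{eq} by symmetry to a small perturbation of the Euclidean constant mean curvature equation in $\R^{n+2}$. We then solve the reduced equation near a Delaunay unduloid up to $n$ Lagrange multipliers, and we finally choose the parameters so that the multipliers vanish.

\subsection{Reduction by symmetry}

Where all the $z_j$ are non-zero we write $z_j=r_je^{i\theta_j}$, and we set
$$
\br=(r_1,\ldots,r_n),\quad \vartheta=\theta_1-\theta_2,\quad \Pi(\br)=r_1\cdots r_n,\quad \Lambda(\br)=(r_1^{-2}+r_2^{-2})^{1/2}.
$$
Let $f$ be a function of $(\vartheta,t,\br)$ only. By \eqref{coord}, $\nabla_Hf=\nabla_zf+2f_t\,iz$. Since $\la\nabla_zf,iz\ra=\sum_j\de_{\theta_j}f=0$, we have
\begin{equation}\label{grushin}
|\nabla_Hf|^2=\Lambda^2f_\vartheta^2+4|\br|^2f_t^2+\sum_{j=1}^nf_{r_j}^2.
\end{equation}
This form is positive definite, so the regular level sets of $f$ have no characteristic points.

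Fix $\bar\br$ with positive entries and $|\bar\br|=1$. For small $\eps>0$ we introduce the variables $(s,v)\in\R\times\R^{n+1}$, where $v=(v_0,\hat v)$ and $\hat v=(v_1,\ldots,v_n)$, by
\begin{equation}\label{scale}
\vartheta=\eps\Lambda(\bar\br)s,\qquad t=2\eps v_0,\qquad \br=\bar\br+\eps\hat v.
\end{equation}
Put
$$
\Pi_\eps=\frac{\Pi(\br)}{\Pi(\bar\br)},\qquad G_\eps={\rm diag}\Big(\frac{\Lambda(\br)^2}{\Lambda(\bar\br)^2},\,|\br|^2,\,1,\ldots,1\Big).
$$
The Lebesgue measure of $\Hn$ is $\Pi\,d\br\,d\theta_1\cdots d\theta_n\,dt$. We polarize \eqref{grushin} and integrate by parts against test functions of $(\vartheta,t,\br)$. This shows that a level set $M$ of $f$ satisfies
\begin{equation}\label{K}
(2n-1)\,\eps H_M=K_\eps:=\frac1{\Pi_\eps}\dv\left(\Pi_\eps\frac{G_\eps\nabla f}{\la G_\eps\nabla f,\nabla f\ra^{1/2}}\right),
\end{equation}
where $\dv$ and $\nabla$ are the Euclidean operators in the variables $(s,v)$.

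The quantity $K_\eps$ depends only on the corresponding hypersurface $\Sigma\subset\R\times\R^{n+1}$ and on its orientation. Let $\bn=(\bn_s,\bn_0,\ldots,\bn_n)$ be the Euclidean unit normal of $\Sigma$. Then $K_\eps$ is the first variation of a weighted area: along a vector field $Y$,
\begin{equation}\label{firstvar}
\delta_Y\int_\Sigma\Pi_\eps\la G_\eps\bn,\bn\ra^{1/2}=\int_\Sigma\Pi_\eps K_\eps\la Y,\bn\ra.
\end{equation}
The coefficients of $K_\eps$ depend only on $\hat v$, and they are smooth in $\eps$ across $\eps=0$. The operator $K_0$ is the sum of the Euclidean principal curvatures. Since $|z|=|\br|$, we want to solve
\begin{equation}\label{reduced}
K_\eps=n|\br|
\end{equation}
with a hypersurface which is $2\pi$-periodic in $\vartheta$.

\subsection{Delaunay unduloids}

We recall the unduloids of $\R^{n+2}$ (see \cite{HY}). For the hypersurface of revolution $|v|=\rho(s)$, with $W=(1+\rho'^2)^{1/2}$, the equation $K_0=n$ reads $-\rho''/W^3+n/(\rho W)=n$. It has the first integral
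\begin{equation}\label{flux}
\tau=\frac{\rho^n}{W}-\frac{n}{n+1}\rho^{n+1}.
\end{equation}
Equivalently, $1/W=g(\rho)$, where $g(\rho)=\tau\rho^{-n}+\frac n{n+1}\rho$.

For $0<\tau<\frac1{n+1}$ the function $g$ is strictly convex and $g(1)<1$. So $g=1$ has two simple roots $\rho_-<1<\rho_+<\frac{n+1}{n}$. There is an even, non-constant solution $\rho_\tau$ with $\rho_\tau(0)=\rho_-$, which oscillates between them with period
$$
p_\tau=2\int_{\rho_-}^{\rho_+}\frac{g}{\sqrt{1-g^2}}\,d\rho.
$$
Both $\rho_\tau$ and $p_\tau$ are smooth in $\tau$. Let $\mathcal A$ be the area of one period of this hypersurface and $\mathcal V$ the volume it encloses. Integrating over one period, set
$$
I_s=\int\bn_s^2,\qquad I_0=\int\bn_0^2,\qquad \mu(\tau)=\frac{I_s}{I_0}.
$$

\begin{lemma}\label{delaunay}
We have
\begin{equation}\label{mink}
\mathcal A=I_s+(n+1)I_0,\qquad \mathcal A-n\mathcal V=I_0.
\end{equation}
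The function $\mu$ is continuous. It tends to $1$ as $\tau\to0$, and to $0$ as $\tau\to\frac1{n+1}$.
\end{lemma}
\begin{proof}
The first identity follows from $|\bn|=1$ and the rotational symmetry. The second is the first variation formula for the field $v_0\de_{v_0}$. As $\tau\to\frac1{n+1}$ we have $\rho_\pm\to1$, so $\bn_s^2=1-g^2\to0$ uniformly and $\mu\to0$.

Next, $(n+1)I_0=\mathcal A-I_s=|\mathbb S^n|\int_0^{p_\tau}\rho^nW^{-1}ds$. Integrating \eqref{flux} over a period gives $|\mathbb S^n|\tau p_\tau=\mathcal A-I_s-n\mathcal V=I_0-I_s$. Hence
$$
1-\mu=\frac{(n+1)\,\tau p_\tau}{\int_0^{p_\tau}\rho^nW^{-1}ds}.
$$
By concavity, $1-g(\rho)\geq(1-g(1))\min\{\rho-\rho_-,\rho_+-\rho\}$ on $[\rho_-,\rho_+]$. So $p_\tau\leq8(1-g(1))^{-1/2}$, which stays bounded as $\tau\to0$. The denominator equals $2\int_{\rho_-}^{\rho_+}\rho^ng^2(1-g^2)^{-1/2}d\rho$, and it is at least $2(\frac n{n+1})^2(\rho_+-1)$. Since $\rho_+\to\frac{n+1}n$ as $\tau\to0$, we conclude that $\mu\to1$.
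\end{proof}

\subsection{Perturbation and balancing}

Write the points of $\mathbb S^n$ as $\omega=(\omega_0,\hat\omega)$. For $j=0,2$, let $\mathcal X^j$ be the space of functions $\rho(\sigma,\omega)$ in $C^{j,1/2}(\R/\mathbb Z\times\mathbb S^n)$ which are even in $\sigma$ and even in $\omega_0$. To a positive $\rho\in\mathcal X^2$ and a period $p>0$ we associate the hypersurface
$$
\Sigma(\rho,p)=\big\{(p\sigma,\rho(\sigma,\omega)\omega)\,:\,\sigma\in\R,\ \omega\in\mathbb S^n\big\},
$$
oriented by the normal pointing away from the $s$-axis. The unduloid is $\Sigma(\tilde\rho_\tau,p_\tau)$, where $\tilde\rho_\tau(\sigma)=\rho_\tau(p_\tau\sigma)$. We treat the period as an unknown. In this way no information on $dp_\tau/d\tau$ is needed.

\begin{lemma}\label{ift}
Let $(\tau,\bar\br)$ vary in a compact set of admissible parameters. There are $\eps_0,C>0$ and a continuous map
$$
(\eps,\tau,\bar\br)\mapsto(\rho,p,\lambda)\in\mathcal X^2\times\R\times\R^n,\qquad 0\leq\eps\leq\eps_0,
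$$
such that $\|\rho-\tilde\rho_\tau\|_{\mathcal X^2}+|p-p_\tau|+|\lambda|\leq C\eps$ and
\begin{equation}\label{multi}
K_\eps=n|\br|+\la\lambda,\hat v\ra\qquad\mbox{on }\Sigma(\rho,p).
\end{equation}
\end{lemma}
\begin{proof}
The operator $K_\eps$ commutes with the translations in $s$ and with the reflections in $s$ and in $v_0$. So the map
$$
\Phi(\rho,p,\lambda)=\Big(K_\eps-n|\br|-\la\lambda,\hat v\ra,\ \int_{\mathbb S^n}\big(\rho(0,\omega)-\rho_\tau(0)\big)d\omega,\ \int_{\mathbb S^n}\rho(0,\omega)\hat\omega\,d\omega\Big)
$$
takes values in $\mathcal X^0\times\R\times\R^n$. It is smooth in its arguments and in $(\eps,\tau,\bar\br)$, and for $\eps=0$ it vanishes at $(\tilde\rho_\tau,p_\tau,0)$. By the implicit function theorem and compactness, it suffices to show that its differential at this point is invertible.

The linearization of $K_0$ on radial graphs at $\rho_\tau$ is the elliptic operator
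$$
L\psi=-\frac1{\rho_\tau^n}\,\de_s\Big(\frac{\rho_\tau^n}{W^3}\,\de_s\psi\Big)-\frac{\Delta_{\mathbb S^n}\psi+n\psi}{\rho_\tau^2W}.
$$
By Schauder theory, $L:\mathcal X^2\to\mathcal X^0$ (in the variable $\sigma=s/p_\tau$) is Fredholm of index zero. The differential of $\Phi$ differs from $L\oplus{\rm Id}_{\R^{n+1}}$ by an operator of finite rank, so we only have to check injectivity.

Let $(\dot\rho,\dot p,\dot\lambda)$ be in the kernel. The corresponding variation of the graph function is
$$
\psi(s,\omega)=\dot\rho(s/p_\tau,\omega)-\frac{\dot p}{p_\tau}\,s\rho_\tau'(s),
$$
and it satisfies $L\psi=\rho_\tau\la\dot\lambda,\hat\omega\ra$. We expand $\psi$ in spherical harmonics.

\emph{Degree $0$.} This component is an even solution of a homogeneous second order ODE. It vanishes at $s=0$ by the second component of $\Phi$, so it vanishes identically. Then $\dot p\,s\rho_\tau'(s)$ is periodic, which forces $\dot p=0$.

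\emph{Degree $1$.} The harmonic $\omega_0$ is excluded by parity. For $j\geq1$, the coefficient $\psi_j$ of $\omega_j$ is periodic and solves $-(\rho_\tau^nW^{-3}\psi_j')'=\dot\lambda_j\rho_\tau^{n+1}$. Integrating over a period gives $\dot\lambda_j=0$. So $\psi_j$ is constant, and it is zero by the third component of $\Phi$.

\emph{Degree at least $2$.} The eigenvalues of $-\Delta_{\mathbb S^n}$ are now larger than $n$. Multiplying the equation for each component by $\rho_\tau^n$ times that component and integrating over a period, we see that it vanishes.
\end{proof}

We now compute the multipliers to first order. Set $q_j=\bar r_j^2$, so that $\sum_jq_j=1$.

\begin{lemma}\label{balance}
Uniformly in the parameters, we have $\displaystyle\frac{\bar r_j\mathcal V}{I_0}\,\frac{\lambda_j}{\eps}=f_j+O(\eps)$, where $\mu=\mu(\tau)$ and
\begin{align*}
f_1&=1-\frac{\mu\,q_2}{q_1+q_2}-(n-1+\mu)q_1,\\
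f_2&=1-\frac{\mu\,q_1}{q_1+q_2}-(n-1+\mu)q_2,\\
f_j&=1-(n-1+\mu)q_j\qquad\mbox{for }j\geq3.
\end{align*}
\end{lemma}
\begin{proof}
Regard $\Sigma=\Sigma(\rho,p)$ as the boundary of a bounded domain $D$ in $(\R/p\mathbb Z)\times\R^{n+1}$. We use \eqref{firstvar} with $Y=\de_{v_j}$, then \eqref{multi} and the divergence theorem. This gives
$$
\int_\Sigma\de_{v_j}\Big(\Pi_\eps\la G_\eps\bn,\bn\ra^{1/2}\Big)=\int_D\de_{v_j}\Big(\Pi_\eps\big(n|\br|+\la\lambda,\hat v\ra\big)\Big),
$$
where on the left only the coefficients $\Pi_\eps$ and $G_\eps$ are differentiated. Let $\de_j=\de/\de r_j$, evaluated at $\bar\br$. By the estimate in Lemma \ref{ift}, the left-hand side is
$$
\eps\big(\mathcal A\,\de_j\log\Pi+I_s\,\de_j\log\Lambda+I_0\,\de_j\log|\br|\big)+O(\eps^2),
$$
and the right-hand side is
$$
\eps\,n\mathcal V\big(\de_j\log\Pi+\de_j\log|\br|\big)+\lambda_j\mathcal V+O(\eps^2).
$$
By \eqref{mink}, $\mathcal A-n\mathcal V=I_0$ and $n\mathcal V=(n+\mu)I_0$. Therefore
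$$
\lambda_j\mathcal V=\eps I_0\big(\de_j\log\Pi+\mu\,\de_j\log\Lambda-(n-1+\mu)\,\de_j\log|\br|\big)+O(\eps^2).
$$
Multiplying by $\bar r_j/(\eps I_0)$ gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We use $d=(q_1-q_2)/(q_1+q_2)$ and $q_3,\ldots,q_n$ as coordinates for $\bar\br$. From Lemma \ref{balance},
\begin{equation}\label{comb}
\sum_{j=1}^nf_j=1-2\mu,\qquad f_1-f_2=d\,\big(\mu-(n-1+\mu)(q_1+q_2)\big).
\end{equation}
If $\mu=\frac12$ and $q_j=\frac2{2n-1}$ for all $j\geq3$, then $f_j=0$ for $j\geq3$. In that case $q_1+q_2=\frac3{2n-1}$, so that $f_1-f_2=-d$.

Choose $\delta>0$ small, and then $\delta'>0$ much smaller than $\delta$. By Lemma \ref{delaunay} there are $\tau_1<\tau_2$ such that $\mu(\tau_1)=\frac12+\delta'$, $\mu(\tau_2)=\frac12-\delta'$ and $|\mu-\frac12|\leq\delta'$ on $[\tau_1,\tau_2]$. Consider the $n$-dimensional box
$$
\mathcal B=\Big\{\tau_1\leq\tau\leq\tau_2,\quad |d|\leq\tfrac12,\quad \big|q_j-\tfrac2{2n-1}\big|\leq\delta\ \mbox{ for }j\geq3\Big\}.
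$$
Pair the functions $\sum_jf_j,\ f_1-f_2,\ f_3,\ldots,f_n$ with the variables $\tau,d,q_3,\ldots,q_n$, in this order. By \eqref{comb} and the formula for $f_j$, each function is strictly positive on one of the two corresponding faces of $\mathcal B$ and strictly negative on the other.

Apply Lemma \ref{ift} on $\mathcal B$. By Lemma \ref{balance}, after reducing $\eps_0$, the same signs persist for $0<\eps\leq\eps_0$ when each $f_j$ is replaced by $\bar r_j\mathcal V\lambda_j/(\eps I_0)$. Moreover $C_1^{-1}\leq\Lambda(\bar\br)p\leq C_1$ for some constant $C_1$. For a large integer $m$ we add the variable
$$
\eps\in\Big[\frac{\pi}{C_1m},\frac{4\pi C_1}{m}\Big]\subset(0,\eps_0]
$$
and pair it with the function $m\eps\Lambda(\bar\br)p-2\pi$. This function is negative at the left endpoint and positive at the right one. By the Poincar\'e--Miranda theorem \cite{Mi}, the $n+1$ functions have a common zero. At that point
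$$
\lambda=0,\qquad \eps\Lambda(\bar\br)p=\frac{2\pi}m.
$$
Thus $\Sigma(\rho,p)$ solves \eqref{reduced}, and by \eqref{scale} it has period $2\pi/m$ in $\vartheta$. Equation \eqref{reduced} is elliptic with analytic coefficients, so $\Sigma(\rho,p)$ is real analytic \cite{Mo}.

The corresponding hypersurface $M'_m\subset\Hn$ is the image of $\mathbb T^n\times\mathbb S^n$ under the map
$$
z_j=(\bar r_j+\eps\rho\,\omega_j)e^{i\theta_j},\qquad t=2\eps\rho\,\omega_0,\qquad\mbox{with }\rho=\rho\Big(\frac{m(\theta_1-\theta_2)}{2\pi},\omega\Big).
$$
This map is an embedding, because $\rho>0$ and $\bar r_j+\eps\rho\,\omega_j>0$ for large $m$. The hypersurface $M'_m$ is invariant under $z\mapsto e^{i\theta}z$, and it has no characteristic points by \eqref{grushin}. By \eqref{K} it satisfies \eqref{eq}, for the outward normal, with the constant $c_m=n/((2n-1)\eps)$.

Finally let $M_m=\delta_{R_m}M'_m$, where $R_m^2=c_m/c$. Then $M_m$ satisfies \eqref{eq} with the given constant $c$. On $M_m$ we have $|z|=R_m(1+O(1/m))$, and $R_m\to\infty$.
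\end{proof}

\end{document}
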